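# Recovering two linear spaces from their quadrics: a short proof of Ramkumar's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramkumar proved that the component of the Hilbert scheme whose general point is a transverse union of two linear spaces is smooth. He described it by iterated blow-ups and showed that it is a Mori dream space. We give a short proof of these results. The main step is an explicit inverse to the map from the blow-up to the Hilbert scheme: every coordinate on the blow-up can be read off from a few quadrics. The smoothness and blow-up statements are proved in every characteristic, including the previously excluded characteristic 2.

## 1. Introduction

Let $k$ be an algebraically closed field, $S$ the homogeneous coordinate ring of $\mathbf P^n$, and $V=S_1$. Let $G_r$ be the Grassmannian of $r$-dimensional subspaces of $V$, or equivalently of codimension $r$ planes in $\mathbf P^n$.

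Let $1\le c\le d\le n$. A pair $(A,B)\in G_c\times G_d$ is *transverse* if $\dim(A+B)=\min(c+d,n+1)$. For such a pair, the union of the two planes has ideal $(A)\cap(B)$ and defines a point $\Xi(A,B)$ of the Hilbert scheme. Let
$$H=H_{c,d}(\mathbf P^n)$$
be the closure of the set of these points, with its reduced structure. In [R] it is denoted $\mathcal H^n_{n-c,n-d}$.

Put $\mathcal X_0=G_c\times G_d$ if $c<d$, and $\mathcal X_0=\operatorname{Sym}^2G_c$ if $c=d$. Let $\Gamma_i\subset\mathcal X_0$ be the reduced locus where $\dim(A+B)<d+i$. When $c+d\le n+1$, put
$$\mathcal X=\operatorname{Bl}_{\Gamma_{c-1}}\cdots\operatorname{Bl}_{\Gamma_1}\mathcal X_0,$$
where each centre is the strict transform of the indicated locus.

**Theorem 1.** *Let $2\le c\le d\le n$, and let $k$ have any characteristic. Then $H$ is smooth and is an irreducible component of the Hilbert scheme. Moreover:*

*(a) If $c+d\le n+1$, then $\Xi$ induces an isomorphism $\mathcal X\to H$.*

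*(b) If $c+d>n+1$, then every member of $H$ spans a plane of dimension $n'=2n-c-d+1$. Taking the span defines a smooth, Zariski locally trivial morphism from $H$ to the Grassmannian of $n'$-planes. Its fibre over $\Lambda$ is $H_{n+1-d,\,n+1-c}(\Lambda)$, the variety defined in the same way by pairs of an $(n-c)$-plane and an $(n-d)$-plane in $\Lambda$.*

**Theorem 2.** *If in addition $\operatorname{char}k=0$, then $H$ is a Mori dream space: its class group and its Cox ring are finitely generated.*

### Previous work

Chen, Coskun and Nollet [CCN] proved both theorems for $c=d=2$ in characteristic 0, obtaining smoothness from a computation of a universal deformation space. They also treated two lines in $\mathbf P^n$ and asked about the general case. Ramkumar proved Theorem 1 for $\operatorname{char}k\ne2$ [R, Theorems A and B], and Theorem 2 [R, Theorem 6.14 and §7]. I know of no other proof for general $c$ and $d$.

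For $c=d$, his proof of Theorem 1 has three main steps. A Gröbner basis computation extends $\Xi$ to the blow-up. Comparisons in charts and a torus degeneration show that the extension is injective. Finally, its differential is shown to be injective at the Borel-fixed point, using the Piene–Schlessinger comparison theorem. The changes needed for $c<d$ are then outlined. His proof of Theorem 2 computes nef cones and canonical classes, and uses finite generation of the Cox rings of Fano varieties.

### What is new

1. **An explicit inverse** (§3.3). It uses only extraction of coefficients and division by monic linear forms. It replaces both the injectivity argument and the computation of the differential.
2. **No Gröbner basis or flatness computation.** We work in one degree and map to a Grassmannian. The image lies in the Hilbert scheme because a dense subset of it does.
3. **Coordinates symmetric in the two planes.** They handle $c=d$ and $c<d$ together, and they remove the hypothesis $\operatorname{char}k\neq2$.

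Several ingredients are borrowed. The charts come from Gaussian elimination, as in the theory of complete collineations [V] and in [R]. Up to coordinates, the quadrics $r_{ij}$ below are Ramkumar's "cross terms", and $J$ is his Borel-fixed ideal. For Theorem 2 we observe that a Borel subgroup has a dense orbit, and then give in full the standard argument for spherical varieties (compare [B]). The further results of [R] on primary decompositions, cones of divisors and the Fano property are neither used nor reproved.

### Conventions

Angle brackets denote linear span, and $I_W$ is the saturated ideal of a subscheme $W$. By Grothendieck's construction [G], for $e\gg0$ the map $W\mapsto (I_W)_e$ embeds the Hilbert scheme of a given Hilbert polynomial as a closed subscheme of a Grassmannian $\operatorname{Gr}(N,S_e)$. Fix such an $e\ge2$, and regard $H$ as a subvariety of this Grassmannian.

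The transverse pairs form one open $\operatorname{GL}(V)$-orbit. Thus $(A)_e\cap(B)_e$ has constant dimension $N$ on this orbit, and $\Xi$ is a morphism there.

## 2. Charts on the blow-up

In §§2–3 assume $c\ge2$ and $c+d\le n+1$. Put $m=n+1-d$, so that $m\ge c$. We write bases of $V$ as
$$X_1,\dots,X_c,\quad Z_1,\dots,Z_{d-c},\quad Y_1,\dots,Y_m .$$
There are no $Z$'s when $c=d$. Inside angle brackets, $X$, $Y$ or $Z$ without an index stands for the whole group of variables.

**Lemma 3.** *The variety $\mathcal X$ is covered by open affine spaces $U$ of the following form. For a suitable basis of $V$, the coordinates on $U$ are:*

- *the free coefficients of linear forms*
$$\begin{aligned}
x_i&\in X_i+\langle X_1,\dots,X_{i-1},Z,Y\rangle &&(1\le i\le c),\\
z_l&\in Z_l+\langle Y\rangle &&(1\le l\le d-c),\\
y_i&\in Y_i+\langle Y_{i+1},\dots,Y_m\rangle &&(1\le i<c),\\
y_c&\in\langle Y_c,\dots,Y_m\rangle,
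\end{aligned}$$
*where $x_1$ has no $Y_1$ term;*
- *scalars $t_2,\dots,t_{c-1}$;*
- *two scalars $\alpha,\beta$ if $c<d$, and only their symmetric functions $\sigma=\alpha+\beta$, $\pi=\alpha\beta$ if $c=d$.*

*Put $t_c=1$, $\tau_1=1$ and $\tau_i=t_2\cdots t_i$. The map $U\to\mathcal X_0$ is given by*
$$A=\langle a_1,\dots,a_c\rangle,\qquad B=\langle b_1,\dots,b_c,z_1,\dots,z_{d-c}\rangle,$$
$$a_i=x_i+\alpha\tau_iy_i,\qquad b_i=x_i+\beta\tau_iy_i .$$

**Proof.** *The starting chart.* Any given pair satisfies $V=A\oplus\langle Z,Y\rangle=B\oplus\langle Y\rangle$ for a general basis of $V$. For pairs with this property, $A$ and $B$ have unique bases $(\tilde a_i)$ and $(\tilde b_i,z_l)$ with
$$\tilde a_i\in X_i+\langle Z,Y\rangle,\qquad \tilde b_i\in\tilde a_i+\langle Y\rangle,\qquad z_l\in Z_l+\langle Y\rangle. \tag{1}$$
These pairs form an open affine space in $G_c\times G_d$. On it, $\dim(A+B)-d$ is the rank of the $c\times m$ matrix with rows $\tilde a_i-\tilde b_i$.

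*The first blow-up.* List the $Y$-coefficients of the $\tilde a_i$ as $\alpha_1,\dots,\alpha_{cm}$, and the corresponding coefficients of the $\tilde b_i$ as $\beta_1,\dots,\beta_{cm}$. The rank zero locus has ideal $I$ generated by the $\delta_\nu=\alpha_\nu-\beta_\nu$.

After renumbering the $X$'s and the $Y$'s, any standard chart of the blow-up of $I$ is the one where $\delta=\alpha-\beta$ generates $I$. Here $\alpha=\alpha_1$ and $\beta=\beta_1$ are the $Y_1$-coefficients of $\tilde a_1$ and $\tilde b_1$. On this chart, for $\nu>1$, we replace $\alpha_\nu,\beta_\nu$ by the coordinates
$$\frac{\delta_\nu}{\delta}\qquad\text{and}\qquad \alpha_\nu-\alpha\frac{\delta_\nu}{\delta}=\frac{\alpha\beta_\nu-\beta\alpha_\nu}{\delta}. \tag{2}$$
In other words,
$$\tilde a_i=u_i+\alpha v_i,\qquad \tilde b_i=u_i+\beta v_i,$$
where $u_i\in X_i+\langle Z,Y\rangle$ and $v_i\in\langle Y\rangle$ are arbitrary, except that the $Y_1$-coefficients of $u_1$ and $v_1$ are $0$ and $1$.

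*The symmetric square.* If $c=d$, we must instead blow up $I_0=I\cap T_0$, where $T_0$ is the ring of invariants of $T=k[\alpha_\nu,\beta_\nu]$ under the interchange of the two planes. We claim that this only replaces $\alpha,\beta$ by $\sigma,\pi$.

Put $\epsilon=2$ if $\operatorname{char}k\ne2$, and $\epsilon=1$ if $\operatorname{char}k=2$. Then $I_0T=I^\epsilon$. Indeed, in the first case the invariants are the polynomials in the $\alpha_\nu+\beta_\nu$ and $\delta_\nu$ that are even in the $\delta$'s. In the second case the $\delta_\nu$ are themselves invariant.

The universal property of blowing up gives a map $\operatorname{Bl}_I\operatorname{Spec}T\to\operatorname{Bl}_{I_0}\operatorname{Spec}T_0$. It is proper and dominant, hence surjective. It sends the chart of $\delta_\nu$ into the chart of $\delta_\nu^\epsilon$, so the latter charts cover. The interchange swaps $\alpha,\beta$ and fixes the coordinates (2). Writing $u,v$ for these coordinates, we get
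$$T_0[I_0/\delta^\epsilon]\subseteq k[\alpha,\beta,u,v]^{\mathfrak S_2}=k[\sigma,\pi,u,v].$$
Conversely, $\sigma,\pi\in T_0$. Each coordinate in (2) is $h/\delta$ with $h\in I$ anti-invariant, so $h\delta^{\epsilon-1}\in I_0$. The inclusion is therefore an equality, which proves the claim.

*The remaining blow-ups.* In both cases, the strict transform of $\Gamma_i$ for $i\geq2$ is $\{\operatorname{rank}v<i\}$, where $v$ is the matrix with rows $v_1,\dots,v_c$. Its top left entry is $1$, so it factors uniquely as
$$v=\begin{pmatrix}1&0\\ \kappa&\mathrm{Id}\end{pmatrix}\begin{pmatrix}1&\eta\\0&M\end{pmatrix},$$
and the entries of $\kappa,\eta,M$ are free coordinates. The row $(1,\eta)$ defines $y_1$. The strict transform of $\Gamma_i$ is now $\{\operatorname{rank}M<i-1\}$.

If $c>2$, the next centre is thus the coordinate subspace $M=0$. After renumbering $X_2,\dots,X_c$ and $Y_2,\dots,Y_m$, any standard chart of its blow-up is given by $M=t_2v'$, where $v'$ has top left entry $1$. The strict transform of $\Gamma_i$ for $i\ge3$ is $\{\operatorname{rank}v'<i-1\}$, so we can repeat the step with $v'$ in place of $v$.

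After $c-1$ blow-ups in all, the remaining block is a single arbitrary row, which defines $y_c$. We obtain
$$(v_1,\dots,v_c)^{\mathsf T}=L\,(\tau_1y_1,\dots,\tau_cy_c)^{\mathsf T},$$
where $L$ is an arbitrary lower unitriangular matrix. Put $x=L^{-1}u$, $a=L^{-1}\tilde a$ and $b=L^{-1}\tilde b$. Then $x_1=u_1$, and the $X$-coefficients of the $x_i$ are the entries of $L^{-1}$. So passing from $(L,u)$ to $x$ is a polynomial change of coordinates with polynomial inverse. ∎

## 3. The map and its inverse

Fix a chart $U=\operatorname{Spec}R$ from Lemma 3. Order monomials lexicographically, with
$$X_c>\dots>X_1>Z_1>\dots>Z_{d-c}>Y_1>\dots>Y_m. \tag{3}$$
A polynomial is *monic* if its leading coefficient is $1$.

### 3.1. A chart of the Grassmannian

Let $J\subset S$ be the ideal generated by the monomials
$$X_jY_i\ \ (i<j),\qquad X_iX_j\ \ (i\le j),\qquad X_iZ_l .$$
The monomials outside $J$ are those involving no $X$, and the products of an $X_j$ with a monomial in $Y_j,\dots,Y_m$.

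Compare this with the ideal $(Y_1,\dots,Y_c)\cap(X_1,\dots,X_c,Z_1,\dots,Z_{d-c})$ of a transverse pair. The monomials outside it are those involving none of $Y_1,\dots,Y_c$, and the products of a $Y_j$ $(j\le c)$ with a monomial in $Y_j,\dots,Y_m$. The two lists have the same size in each degree. Hence
$$\dim J_e=N .$$

Let $K\subset S_e$ be the span of the monomials outside $J$. The graphs of linear maps $J_e\to K$ form an open affine space
$$\Omega=\operatorname{Hom}(J_e,K)\subset\operatorname{Gr}(N,S_e).$$
The *$J$-part* of a polynomial is the sum of its terms whose monomials lie in $J$.

**Proposition 4.** *The map $\Xi$ extends to a closed immersion $U\to\Omega$.*

The proof occupies §§3.2–3.3.

### 3.2. The extension

Consider the following quadrics with coefficients in $R$, where $\sigma=\alpha+\beta$ and $\pi=\alpha\beta$ in all cases:
$$\begin{aligned}
r_{ij}&=x_jy_i-t_{i+1}\cdots t_j\,x_iy_j &&(i<j),\\
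q_{ij}&=x_ix_j+\sigma\tau_j\,x_iy_j+\pi\tau_i\tau_j\,y_iy_j &&(i\le j),\\
p_{il}&=a_iz_l .
\end{aligned}\tag{4}$$
The last family is absent when $c=d$. These quadrics are monic, and their leading monomials $X_jY_i$, $X_iX_j$, $X_iZ_l$ are the generators of $J$. Setting $r_{ii}=0$ and expanding, we find for $i\le j$ that
$$a_ib_j-a_jb_i=(\alpha-\beta)\tau_i\,r_{ij},\qquad q_{ij}=a_ib_j-\alpha\tau_i\,r_{ij}. \tag{5}$$

Let $U^\circ\subset U$ be the dense open set where $\alpha\ne\beta$, all $t_i\ne0$, and $y_c\ne0$. There the forms $a_i-b_i\in\langle Y\rangle$ are independent, so $(A,B)$ is transverse. By (5), at a point of $U^\circ$ all the quadrics (4) lie in $(A)\cap(B)$.

For each monomial of $J_e$, choose a monomial multiple of a quadric (4) having it as leading monomial. The $J$-parts of these $N$ forms have a unitriangular coefficient matrix. The forms therefore span the graph of an $R$-linear map
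$$\theta:R\otimes J_e\to R\otimes K .$$
This is a morphism $U\to\Omega$. At a point of $U^\circ$, the graph is contained in $(A)_e\cap(B)_e$, and both spaces have dimension $N$. So the morphism extends $\Xi$.

### 3.3. The inverse

Let $R'\subseteq R$ be the image of $k[\Omega]$, that is, the subalgebra generated by the matrix entries of $\theta$. We must show that $R'=R$. Call a scalar *known* if it lies in $R'$, and a polynomial *known* if all its coefficients do. We use two rules.

**Rule 1.** *If the $J$-part of a quadric $q$ in (4) is known, then $q$ is known.*

Indeed, $Y_m^{e-2}q$ lies in the graph of $\theta$, because it does so at every point of the dense set $U^\circ$. Let $q_J$ be the $J$-part of $q$. Since $m\ge c$, no generator of $J$ involves $Y_m$, so the $J$-part of $Y_m^{e-2}q$ is $Y_m^{e-2}q_J$. The rule follows from
$$Y_m^{e-2}(q-q_J)=\theta(Y_m^{e-2}q_J).$$

**Rule 2.** *If $g$ is monic, and $g$ and $gh$ are known, then $h$ is known.*

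This is long division.

**Step 1: the $y_i$ and $t_i$.** For $1\le i<c$, put $w_i=t_{i+1}y_{i+1}$, and let $\lambda_i$ be the coefficient of $X_i$ in $x_{i+1}$. Then
$$r_{i,i+1}=x_{i+1}y_i-x_iw_i. \tag{6}$$
Every monomial of (6) that involves an $X$ has the form $X_hY_j$ with $h\le i+1$ and $j\ge i$. So the $J$-part of (6) is just $X_{i+1}Y_i$, and (6) is known by Rule 1.

View (6) as a polynomial in the $X$'s. The coefficient of $X_{i+1}$ is $y_i$, and the coefficient of $X_i$ is $\lambda_iy_i-w_i$. The $Y_i$-coefficient of the latter form is $\lambda_i$, since $w_i$ does not involve $Y_i$. Thus $y_i$, $\lambda_i$ and $w_i$ are known.

For $i+1<c$, the $Y_{i+1}$-coefficient of $w_i$ is $t_{i+1}$. Also $w_{c-1}=y_c$. So all the $y_i$ and $t_i$ are known.

**Step 2, when $c<d$: the $z_l$, $x_1$, $\alpha$ and $\beta$.** No monomial $X_1Y_j$ lies in $J$. Hence $p_{1l}=a_1z_l$ has $J$-part $X_1Z_l$ and is known. Its coefficient of $X_1$ is $z_l$. So $z_l$ is known, and Rule 2 gives $a_1$.

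Since $a_1-b_1\in\langle Y\rangle$, the quadric $q_{11}=a_1b_1$ has the same $J$-part as the known quadric $a_1^2$. Rules 1 and 2 give $b_1$. Now $\alpha$ and $\beta$ are the $Y_1$-coefficients of $a_1$ and $b_1$, and $x_1=a_1-\alpha y_1$.

**Step 2, when $c=d$: $x_1$, $\sigma$ and $\pi$.** Recall that $x_1$ has no $Y_1$ term. The quadric
$$q_{11}=x_1^2+\sigma x_1y_1+\pi y_1^2$$
has $J$-part $X_1^2$, so it is known. Its coefficients of $X_1Y_1$ and $Y_1^2$ are $\sigma$ and $\pi$. The quadric
$$q_{12}=x_1x_2+\sigma x_1w_1+\pi y_1w_1$$
has $J$-part $X_1X_2+\lambda_1X_1^2$, so it is known too. Its coefficient of $X_2$ is $x_1$.

**Step 3: the remaining $x_i$.** By (6), $x_{i+1}y_i=r_{i,i+1}+x_iw_i$, and $y_i$ is monic for $i<c$. Rule 2 gives $x_2,\dots,x_c$ in turn.

All coordinates of $U$ are now known. Hence $R'=R$, and Proposition 4 is proved. ∎

**Remark 5.** The fibres in Theorem 1(b) can have $c=1$, so we record this easier case. If $c=1<d$, there is no blow-up. Take $U$ to be the starting chart (1), with $a_1=\tilde a_1$, $b_1=\tilde b_1$ and $U^\circ=\{a_1\ne b_1\}$. Use the quadrics $a_1b_1$ and $a_1z_l$. The count in §3.1 and the construction of $\theta$ are unchanged. Step 2 recovers $z_l$, $a_1$ and $b_1$ without using Step 1. So Proposition 4 holds in this case too.

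## 4. Proof of Theorem 1

**Part (a).** By Proposition 4, each chart $U$ maps isomorphically onto a closed subvariety of its $\Omega$. This subvariety is the closure of $\Xi(U^\circ)$ in $\Omega$, which is the open subset $H\cap\Omega$ of $H$.

The maps on the charts agree on dense open sets, so they glue to a morphism $\xi:\mathcal X\to H$. It is dominant and $\mathcal X$ is projective, so it is surjective. Thus the open sets $\xi(U)$ cover $H$. The inverses on $\xi(U)$ and $\xi(U')$ agree on the dense open set $\xi(U\cap U')$, so they also glue. Hence $\xi$ is an isomorphism. In particular, $H$ is covered by affine spaces and is smooth.

We also note that *every member $W$ of $H$ spans $\mathbf P^n$*. Indeed, $W$ lies in some $\Omega$. If $\ell\in I_W$ is linear, then $Y_m^{e-1}\ell\in (I_W)_e\cap K=0$.

By Remark 5, the covering by affine spaces and the spanning property also hold for $c=1<d$. They are clear for $c=d=n=1$, where $H=\mathbf P^2$ is the space of binary quadrics.

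**Part (b).** A transverse pair now consists of two disjoint planes spanning an $n'$-plane $\Lambda$. Their codimensions in $\Lambda$ are $c'=n+1-d$ and $d'=n+1-c$, and $c'+d'=n'+1$. By what we have just proved, the closed subvariety
$$F_\Lambda=H_{c',d'}(\Lambda)\subset H$$
is covered by affine spaces, and each of its members spans $\Lambda$.

Let $G$ be the Grassmannian of $n'$-planes, and fix $\Lambda_0\in G$. Cover $G$ by standard affine spaces $O$. Each carries a morphism $\gamma:O\to\operatorname{GL}(V)$ with $\gamma(\Lambda)\Lambda_0=\Lambda$. Since $F_\Lambda=\gamma(\Lambda)F_{\Lambda_0}$, the set $\{(\Lambda,W):W\in F_\Lambda\}$ is closed in $G\times H$. Its projection to $H$ is closed and contains all transverse unions, so it is all of $H$. Therefore every $W\in H$ spans an $n'$-plane $\rho(W)$ and belongs to $F_{\rho(W)}$.

Since $I_W$ is saturated, $(I_W)_1$ is the kernel of the multiplication map
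$$V\to\operatorname{Hom}\bigl(S_{e-1},\,S_e/(I_W)_e\bigr).$$
As $W$ varies, this is a map of vector bundles of constant rank on the reduced variety $H$. Its kernel is a subbundle, so $\rho:H\to G$ is a morphism. The maps
$$(\Lambda,W)\mapsto\gamma(\Lambda)W,\qquad W\mapsto\bigl(\rho(W),\,\gamma(\rho(W))^{-1}W\bigr)$$
are mutually inverse morphisms between the reduced varieties $O\times F_{\Lambda_0}$ and $\rho^{-1}(O)$. This proves (b), and shows that $H$ is again covered by affine spaces.

**$H$ is a component.** Let $W=P\cup Q$ be a transverse union. The tangent space to the Hilbert scheme at $W$ is $\operatorname{Hom}(\mathcal I_W,\mathcal O_W)$ [G]. Since $W$ is reduced, such a homomorphism is determined by its restriction to the complement of $P\cap Q$. There it is a pair of sections of the normal bundles of $P$ and $Q$.

Because $c,d\ge2$, the set $P\cap Q$ is empty or has codimension at least 2 in both planes. So these sections extend to $P$ and $Q$. The tangent space therefore has dimension at most $\dim G_c+\dim G_d$. This equals $\dim H$, since $\Xi$ has finite fibres on transverse pairs. Hence $H$ is an irreducible component. ∎

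## 5. Proof of Theorem 2

**A Borel subgroup has a dense orbit in $H$.** Since $\Xi$ is equivariant and dominant, it suffices to find a dense orbit in $G_c\times G_d$. Passing to annihilators in $V^*$ and interchanging the factors if necessary, we may assume $1\le c\le d$ and $c+d\le n+1$.

Fix a basis of $V$ and take a general pair in the chart (1). The matrix with rows $\tilde a_i-\tilde b_i$ has nonzero leading principal minors. Lower unitriangular row operations therefore give bases $(a_i)$ of $A$ and $(b_i,z_l)$ of $B$ such that $b_i$, $z_l$ and $a_i-b_i$ have leading variables $X_i$, $Z_l$ and $Y_i$. The substitution
$$X_i\mapsto b_i,\qquad Z_l\mapsto z_l,\qquad Y_i\mapsto a_i-b_i\ \ (i\le c),\qquad Y_j\mapsto Y_j\ \ (j>c)$$
is invertible and triangular for the order (3). It carries the fixed pair $\bigl(\langle X_i+Y_i:i\le c\rangle,\langle X,Z\rangle\bigr)$ to $(A,B)$.

Scalars act trivially, so a Borel subgroup $\mathbf B\subset\operatorname{SL}(V)$ has a dense, hence open, orbit in $H$. Every $\mathbf B$-stable prime divisor is a component of the complement of this orbit. So there are only finitely many, say $D_1,\dots,D_s$.

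**Finite generation.** The smooth projective variety $H$ contains an open affine space. Its class group is therefore free of finite rank, with a basis given by the prime divisors outside that open set. Choose line bundles $\mathcal L_1,\dots,\mathcal L_r$ representing a basis. Every line bundle on a normal $\operatorname{SL}(V)$-variety admits a linearization [KKLV, Proposition 2.4 and the remark following it]. Linearizing the $\mathcal L_i$ makes $\operatorname{SL}(V)$ act on the Cox ring
$$C=\bigoplus_{\mu\in\mathbf Z^r}H^0\bigl(H,\mathcal L_1^{\mu_1}\otimes\dots\otimes\mathcal L_r^{\mu_r}\bigr)$$
by graded automorphisms.

Choose homogeneous elements $f_j\in C$ with divisor $D_j$. Let $C'$ be the subalgebra generated by the graded pieces containing $f_1,\dots,f_s$. These pieces are finite-dimensional representations, so $C'$ is finitely generated and $\operatorname{SL}(V)$-stable.

A homogeneous $\mathbf B$-eigenvector in $C$ has a $\mathbf B$-stable divisor. As $\mathbf B$ is connected, this divisor is $\sum n_jD_j$ for some $n_j\ge0$. The eigenvector is thus a scalar multiple of $\prod f_j^{n_j}$, and it lies in $C'$. In characteristic 0, every finite-dimensional representation of $\operatorname{SL}(V)$ is generated by its $\mathbf B$-eigenvectors, by complete reducibility. Hence $C'$ contains every graded piece of $C$, and $C=C'$ is finitely generated. ∎
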